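\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\X{\mathcal{X}}
\def\L{\Lambda}
\def\Z{\mathbb{Z}}
\def\m{\mathfrak{m}}
\def\add{\operatorname{add}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\sHom{\underline{\operatorname{Hom}}}
\def\Ker{\operatorname{Ker}}
\def\modu{\operatorname{mod}}
\def\gmod{\operatorname{mod}^{\mathbb{Z}}}
\def\smod{\underline{\operatorname{mod}}\,}
\def\soc{\operatorname{soc}}
\def\bfb{\mathbf{b}}
\def\bft{\mathbf{t}}
\def\bfv{\mathbf{v}}
\def\le{\leqslant}
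\def\ge{\geqslant}

\begin{document}

\title[Betti vectors and thick subcategories]{Betti vectors and thick subcategories over weakly symmetric algebras with radical cube zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kimura's classification of the thick subcategories of the stable module category of a weakly symmetric algebra with radical cube zero.
It rests on a formula for the dimension of $\Ext^1$ in terms of inner products of Betti vectors.
Because this dimension is nonnegative, a nontrivial thick subcategory contains a nonprojective module whose Betti numbers are bounded in both directions, and so the Ext matrix has spectral radius two.
Two further applications of the formula give the orthogonality behind the classification at spectral radius two.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $\L$ an indecomposable finite-dimensional $k$-algebra whose radical $J$ satisfies $J^3=0$.
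We assume that $\L$ is \textit{weakly symmetric}: it is self-injective, and each indecomposable projective module has socle isomorphic to its top.
We also assume that $\L$ is \textit{split}: $\L/J$ is a product of matrix algebras over $k$, as is always the case for $k$ algebraically closed.
Write $S_1,\ldots,S_r$ for the simple modules, $E$ for the matrix with entries $E_{ij}=\dim_k\Ext^1_\L(S_i,S_j)$, and $\lambda$ for the spectral radius of $E$.
By work of Benson \cite{Ben}, the growth of projective resolutions over $\L$ depends on how $\lambda$ compares with two.
Erdmann \cite{E} showed that, unless $\lambda=2$, a module whose self-extensions vanish in all large degrees is projective.

Kimura \cite{K} recently determined all thick subcategories in this setting.
Here a subcategory of the category $\modu\L$ of finitely generated left modules is \textit{thick} if it is closed under direct summands and contains the third term of a short exact sequence whenever it contains the other two.
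In the stable category $\smod\L$, thick means triangulated and closed under direct summands.
The purpose of this paper is to give a simpler proof of the two main theorems of \cite{K}.

\begin{thm}[Kimura]\label{main1}
Suppose that $\lambda\ne2$. Then every thick subcategory of $\modu\L$ containing $\L$ equals $\add\L$ or $\modu\L$, and every thick subcategory of $\smod\L$ equals $0$ or $\smod\L$.
\end{thm}

For the second theorem, grade $\L$ by its radical layers as in Notation \ref{grading}.
Let $\A$ be the category of graded modules that are concentrated in degrees $0$ and $1$ and have bounded Betti numbers.
For $\lambda=2$ we shall see that $\A$ is abelian and that the syzygy, shifted by one degree, is an autoequivalence $\Omega$ of $\A$.
A subcategory of $\A$ is \textit{Serre} if it is closed under subobjects, quotients and extensions, and \textit{$\Omega$-stable} if it is closed under $\Omega$ and $\Omega^{-1}$.

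\begin{thm}[Kimura]\label{main2}
Suppose that $\lambda=2$. Then there are isomorphisms of ordered sets
$$
\left\{\begin{matrix}\text{thick subcategories of}\\ \text{$\modu\L$ containing $\L$}\end{matrix}\right\}
\cong
\left\{\begin{matrix}\text{$\Omega$-stable Serre}\\ \text{subcategories of $\A$}\end{matrix}\right\}\sqcup\{\gmod\L\}
\cong
\left\{\begin{matrix}\text{thick subcategories}\\ \text{of $\smod\L$}\end{matrix}\right\},
$$
where the category $\gmod\L$ of all finitely generated graded modules is adjoined as a largest element.
\end{thm}

\noindent We keep the starting point of \cite{K}: a proper thick subcategory containing $\L$ determines an abelian category on which $\Omega$ is an autoequivalence.
The simplification lies in what comes next.
Let $T$ be a simple object of this category, with Betti vectors $\bfb_n\in\Z_{\ge0}^r$ for $n\in\Z$.
If $T$ is not $\Omega$-periodic, then Schur's lemma and a dimension count give
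$$
\bfb_{i+1}\cdot\bfb_{j-1}-\bfb_i\cdot\bfb_j=\dim_k\Ext^1_\L(\Omega^iT,\Omega^jT)\ge0\qquad(j\ge i+2).
$$
Thus the product of two Betti vectors cannot increase as the indices move apart.
For a local algebra this gives $\bfb_n\le\bfb_n\bfb_{-n}\le\bfb_0^2$ at once, and in general a few more lines show that the $\bfb_n$ are bounded.
Boundedness forces $\lambda=2$.

This argument treats $\lambda<2$ and $\lambda>2$ together.
It replaces the diagonalization of $E$, the Chebyshev polynomials and the passage to a limit in \cite[Section 4]{K}.
For $\lambda=2$, the same dimension count shows directly that simple objects in different $\Omega$-orbits have no extensions.
We then need neither the periodicity of dimension vectors nor the decompositions of $\A$ and of the stable category established in \cite[Section 5]{K}.
No result of \cite{K} is assumed.
Beyond elementary module theory, we use only the Wedderburn--Malcev theorem, the Perron--Frobenius theorem and the basic properties of stable categories.

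The paper is arranged as follows.
Section 2 constructs the abelian category attached to a thick subcategory, and Section 3 constructs $\Omega$ and proves the formula for $\Ext^1$.
Theorems \ref{main1} and \ref{main2} are proved in Sections 4 and 5, respectively.
Section 6 recalls the application to commutative rings and traces the origins of the ingredients.

\section{Thick subcategories and modules in two degrees}

In this section we grade $\L$ and attach an abelian category to each proper thick subcategory containing $\L$.
The statements are those of \cite[Sections 2 and 3]{K}, and we supply direct proofs.

\begin{nota}
Modules are finitely generated, and subcategories are nonempty, full and closed under isomorphisms.
Let $P_i$ be the projective cover of $S_i$.
For a module $M$, let $[M]\in\Z_{\ge0}^r$ be the vector of multiplicities of $S_1,\ldots,S_r$ as composition factors of $M$.
A dot denotes the standard inner product, and vectors are compared entrywise.
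As $\L$ is split,
$$
\dim_k\Hom_\L(U,V)=[U]\cdot[V],\qquad \dim_k\Hom_\L(Q,M)=[Q/JQ]\cdot[M]
$$
for semisimple $U,V$ and projective $Q$.
Let $\Gamma$ be the graph on $\{1,\ldots,r\}$ in which $i$ and $j$ are adjacent when $E_{ij}\ne0$.
\end{nota}

\begin{lem}\label{structure}
Either $\L$ is Morita equivalent to $k$ or $k[x]/(x^2)$, or the following hold.
\begin{enumerate}[\rm(1)]
\item For each $i$, one has $JP_i/J^2P_i\cong\bigoplus_jS_j^{\oplus E_{ij}}$ and $J^2P_i=\soc P_i\cong S_i$.
\item The matrix $E$ is symmetric and the graph $\Gamma$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P_i$ is also the injective hull of $S_i$, the number $\dim_k\Hom_\L(P_j,P_i)$ is both the multiplicity of $S_j$ in $P_i$ and that of $S_i$ in $P_j$.
So the Cartan matrix is symmetric, and its graph is connected because $\L$ is indecomposable.

If $J^2P_i=0$ for some $i$, then $JP_i\subseteq\soc P_i\cong S_i$.
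Hence the vertex $i$ has no other neighbor, $r=1$, and $P_1$ has length at most two. This is the first alternative.
Otherwise $0\ne J^2P_i\subseteq\soc P_i$ for all $i$, which gives (1).
The Cartan matrix is then $2I+E$, and (2) follows.
\end{proof}

In the first alternative $\lambda\le1$, and every module is a direct sum of copies of $P_1$ and $S_1$, so Theorem \ref{main1} is clear.
\textit{From now on we assume that \textup{(1)} and \textup{(2)} hold.}

\begin{nota}\label{grading}
The Wedderburn--Malcev theorem \cite[Section 11.6]{P} provides a subalgebra $\L_0$ with $\L=\L_0\oplus J$, since $\L/J$ is separable.
As $\L_0\otimes_k\L_0^{\rm op}$ is semisimple, $\L_2:=J^2$ has a $\L_0$-bimodule complement $\L_1$ in $J$.
Then $\L=\L_0\oplus\L_1\oplus\L_2$ is a grading.
We identify $\L_0$-modules with semisimple $\L$-modules.
Morphisms in $\gmod\L$ have degree zero, and $M(d)_n=M_{n+d}$.
We use the same symbol for a graded module and its underlying module; $\Hom_\L$ and $\Ext_\L$ always refer to the latter.
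\end{nota}

\begin{dfn}
Throughout Sections 2--4, $\X$ is a thick subcategory of $\modu\L$ with $\L\in\X\ne\modu\L$.
Let $\A_\X$ be the subcategory of $\gmod\L$ consisting of the graded modules $M=M_0\oplus M_1$ that belong to $\X$.
\end{dfn}

\begin{lem}\label{layers}
The following hold.
\begin{enumerate}[\rm(1)]
\item The modules in $\X$ are the direct sums of a projective module and an object of $\A_\X$.
\item Every $M\in\A_\X$ satisfies $M_1=JM=\soc M$. In particular, $M$ is generated by $M_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M\in\X$ have no nonzero projective summand.
A map $P_i\to M$ that is nonzero on $J^2P_i=\soc P_i$ would be injective, hence split.
Therefore $J^2M=0$.
Put $M_1=JM$ and let $M_0$ be a $\L_0$-complement of $M_1$. This makes $M$ an object of $\A_\X$.

(2) If $S_i\in\X$, then $JP_i$ and $JP_i/J^2P_i$ lie in $\X$, and hence so does $S_j$ for each neighbor $j$ of $i$.
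As $\Gamma$ is connected, $\X$ would contain all simple modules and equal $\modu\L$.
So $M$ has no simple summand.
A simple submodule not contained in $JM$ is a summand, and thus $\soc M\subseteq JM\subseteq M_1\subseteq\soc M$.
\end{proof}

\begin{prop}\label{abelian}
The subcategory $\A_\X$ is closed under kernels, images and cokernels in $\gmod\L$.
Hence it is an abelian category whose objects have finite length.
\end{prop}

\begin{proof}
Let $f:M\to N$ be a morphism in $\A_\X$ with kernel $K$.
Write $N_0=f(M_0)\oplus C$ as $\L_0$-modules.
Together with multiplication, $f$ defines a map $M\oplus(\L\otimes_{\L_0}C)\to N$, which is surjective because $N_0$ generates $N$.
Its kernel $G=G_0\oplus G_1\oplus G_2$ belongs to $\X$ and contains $K$, and $G_0=K_0$ by the choice of $C$.
If $V$ is a $\L_0$-complement of $K_1$ in $G_1$, then $V\oplus G_2$ is a $\L$-submodule and $G=K\oplus(V\oplus G_2)$.
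Therefore $K\in\X$, and consequently $f(M)\cong M/K$ and $N/f(M)$ lie in $\X$.
\end{proof}

\section{Syzygies and Betti vectors}

We now construct $\Omega$ and prove the formula on which both theorems depend.

We recall some facts from \cite[Chapter I, Section 2]{H}.
If an abelian category has enough projectives and enough injectives and the two classes coincide, then syzygy and cosyzygy are mutually quasi-inverse autoequivalences of its stable category.
The stable category is triangulated, with cosyzygy as suspension and with triangles induced by short exact sequences.
For $\modu\L$, it follows that thick subcategories containing $\L$ correspond, preserving inclusions, to thick subcategories of $\smod\L$; see also \cite{KS}.
So in both theorems it suffices to consider $\modu\L$.

These facts also apply to $\gmod\L$.
Indeed, a graded projective module is graded injective, since one can extend a map without regard to degrees and then take the component of degree zero.
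Moreover, every graded simple module is the socle of a shift of some $P_i$.

\begin{lem}\label{omega}
There is an exact autoequivalence $\Omega$ of $\A_\X$ such that each $M\in\A_\X$ has a projective cover sequence
\begin{equation}\label{cover}
0\to(\Omega M)(-1)\to\L\otimes_{\L_0}M_0\to M\to0.
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega$ be the autoequivalence of the stable category of $\gmod\L$ given by the syzygy followed by the shift $(1)$.
Let $M\in\A_\X$.
The projective cover $\L\otimes_{\L_0}M_0\to M$ is bijective in degree $0$, so its kernel lies in degrees $1,2$.
Since $\soc M=M_1$, the graded injective hull of $M$ lies in degrees $-1,0,1$ and has $M_1$ as its part of degree $1$, so the cosyzygy lies in degrees $-1,0$.
The syzygy and the cosyzygy both belong to $\X$. Hence $\Omega$ and $\Omega^{-1}$ preserve $\A_\X$.

As an equivalence of abelian categories is exact, it remains to see that $\A_\X$ is a full subcategory of the stable category.
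A morphism $M\to N$ in $\A_\X$ that factors through a projective factors through a morphism $g:M\to Q=\L\otimes_{\L_0}N_0$.
Each nonzero element of $Q_0$ generates a nonzero projective module, and so is not killed by $J^2$.
Since $J^2M=0$, we get $g(M_0)=0$, and therefore $g=0$.
\end{proof}

\begin{dfn}\label{betti}
For $M\in\A_\X$ and $n\in\Z$, the $n$th \textit{Betti vector} of $M$ is $\bfb_n(M)=[(\Omega^nM)_0]$.
It is nonzero if $M\ne0$.
For $n\ge0$, it lists the multiplicities of $P_1,\ldots,P_r$ in the $n$th term of the minimal projective resolution of $M$.

By Lemma \ref{structure}, the parts of \eqref{cover} of degrees $2$ and $1$ give $[(\Omega M)_1]=\bfb_0(M)$ and $\bfb_1(M)+[M_1]=E\,\bfb_0(M)$.
Applying these equalities to all $\Omega^nM$, we obtain
\begin{equation}\label{recurrence}
[M_1]=\bfb_{-1}(M),\qquad \bfb_{n+1}(M)+\bfb_{n-1}(M)=E\,\bfb_n(M)\quad(n\in\Z).
\end{equation}
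\end{dfn}

\begin{prop}\label{formula}
Let $M,N\in\A_\X$, and suppose that neither $M$ nor $\Omega M$ has a nonzero morphism to $N$ in $\A_\X$. Then
$$
\dim_k\Ext^1_\L(M,N)=\bfb_1(M)\cdot\bfb_{-1}(N)-\bfb_0(M)\cdot\bfb_0(N).
$$
\end{prop}

\begin{proof}
A homomorphism $M\to N$ is determined on $M_0$, so it is a sum of homogeneous maps of degrees $0$ and $1$.
The first of these vanishes by assumption.
Hence $\Hom_\L(M,N)=\Hom_\L(M/JM,N_1)$, which has dimension $\bfb_0(M)\cdot\bfb_{-1}(N)$.
Likewise, $\Hom_\L(\Omega M,N)$ has dimension $\bfb_1(M)\cdot\bfb_{-1}(N)$.
For $Q=\L\otimes_{\L_0}M_0$, the space $\Hom_\L(Q,N)$ has dimension $\bfb_0(M)\cdot(\bfb_0(N)+\bfb_{-1}(N))$.
Now count dimensions in the exact sequence
\[
0\to\Hom_\L(M,N)\to\Hom_\L(Q,N)\to\Hom_\L(\Omega M,N)\to\Ext^1_\L(M,N)\to0.\qedhere
\]
\end{proof}

\section{Products of Betti vectors and the case $\lambda\ne2$}

In this section we prove Theorem \ref{main1}.
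The Perron--Frobenius theorem \cite[Theorem 8.4.4]{HJ} says that the spectral radius of an irreducible nonnegative matrix is an eigenvalue with a positive eigenvector.
As $\Gamma$ is connected, we may fix $\bfv\in\mathbb{R}_{>0}^r$ with $E\bfv=\lambda\bfv$.

\begin{lem}\label{convex}
For $0\ne M\in\A_\X$, the sequence $(\bfb_n(M))_{n\in\Z}$ is bounded if and only if $\lambda=2$.
\end{lem}

\begin{proof}
The numbers $x_n=\bfv\cdot\bfb_n(M)$ are positive, and they are bounded exactly when the $\bfb_n(M)$ are.
By \eqref{recurrence} and the symmetry of $E$,
$$
x_{n+1}-2x_n+x_{n-1}=(\lambda-2)x_n.
$$
If $\lambda=2$, then $x$ is a positive affine function on $\Z$, hence constant.
If $\lambda\ne2$, then $x$ is strictly convex or strictly concave on $\Z$, hence unbounded.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{bounded}
If $T$ is a simple object of $\A_\X$, then $(\bfb_n(T))_{n\in\Z}$ is bounded.
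\end{prop}

\begin{proof}
Write $\bfb_n=\bfb_n(T)$.
If two of the simple objects $\Omega^nT$ are isomorphic, then the sequence is periodic.
So assume that they are pairwise nonisomorphic; there are then no nonzero morphisms between distinct ones.
For $j\ge i+2$, Proposition \ref{formula} applies to $\Omega^iT$ and $\Omega^jT$ and gives
\begin{equation}\label{monotone}
\bfb_i\cdot\bfb_j\le\bfb_{i+1}\cdot\bfb_{j-1}.
\end{equation}
Let $c$ be the largest of the numbers $\bfb_i\cdot\bfb_j$ with $|i|,|j|\le r$.
Using \eqref{monotone} to move the two indices together until they differ by at most one, we see that
$$
\bfb_m\cdot\bfb_n\le c\qquad\text{whenever }|m+n|<r.
$$

Fix $n\in\Z$ and a vertex $q$ of $\Gamma$.
By \eqref{recurrence}, if a vertex lies in the support of $\bfb_m$, then each of its neighbors lies in the support of $\bfb_{m-1}$ or $\bfb_{m+1}$.
The support of $\bfb_{-n}$ is nonempty, and is joined to $q$ by a path of length less than $r$.
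Hence $q$ lies in the support of some $\bfb_m$ with $|m+n|<r$.
The $q$th entry of $\bfb_n$ is therefore at most $\bfb_m\cdot\bfb_n\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $\add\L\subsetneq\X\subsetneq\modu\L$.
By Lemma \ref{layers}(1), the category $\A_\X$ is nonzero, so it has a simple object.
Proposition \ref{bounded} and Lemma \ref{convex} give $\lambda=2$.
\end{proof}

\section{The critical case $\lambda=2$}

In this section we prove Theorem \ref{main2}.
We first identify the largest proper thick subcategory, and then show that the others are determined by the simple objects of $\A$ that they contain.

\begin{nota}
Assume that $\lambda=2$.
Let $\B$ be the subcategory of modules with bounded Betti numbers, that is, of those $M$ for which $\dim_k\Ext^n_\L(M,\L/J)$ is bounded for $n\ge0$.
\end{nota}

\begin{lem}\label{largest}
Among the proper thick subcategories of $\modu\L$ containing $\L$, the subcategory $\B$ is the largest.
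\end{lem}

\begin{proof}
The long exact sequence of $\Ext$ shows that $\B$ is thick, and clearly $\L\in\B$.
By Lemmas \ref{layers}(1) and \ref{convex}, $\B$ contains every proper thick subcategory containing $\L$.
It remains to show that $S_1\notin\B$.

Let $K^0=S_1$, and let $Q^n\to K^n$ be a projective cover with kernel $K^{n+1}$ for $n\ge0$.
Put $\bft_n=[K^n/JK^n]$ and $\bft_{-1}=0$.
Then $[JK^n]\le\bft_{n-1}$ for all $n\ge0$, because $JK^0=0$ and $JK^{n+1}\subseteq J^2Q^n$.
The exact sequence $0\to K^{n+1}\to JQ^n\to JK^n\to0$ gives
$$
\bft_{n+1}=(E\bft_n+\bft_n)-[JK^n]-[JK^{n+1}]\ge E\bft_n-\bft_{n-1}.
$$
Thus the successive differences of the sequence $(\bfv\cdot\bft_n)_{n\ge-1}$ are nondecreasing.
The first one is positive, so the sequence is unbounded.
\end{proof}

Sections 2 and 3 therefore apply to $\A=\A_\B$.
For every proper thick subcategory $\X$ containing $\L$ we have $\A_\X\subseteq\A$, and the functors $\Omega^{\pm1}$ on $\A_\X$ are the restrictions of those on $\A$.
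The \textit{orbit} of a simple object $T$ of $\A$ consists of the objects isomorphic to $\Omega^nT$ for some $n\in\Z$.

\begin{lem}\label{orthogonal}
If $T$ and $U$ are simple objects of $\A$ in different orbits, then $\Ext^1_\L(T,U)=0$.
\end{lem}

\begin{proof}
There are no nonzero morphisms between the two orbits in either direction.
So Proposition \ref{formula} gives
\begin{align*}
\dim_k\Ext^1_\L(T,U)&=\bfb_1(T)\cdot\bfb_{-1}(U)-\bfb_0(T)\cdot\bfb_0(U),\\
\dim_k\Ext^1_\L(\Omega^{-1}U,\Omega T)&=\bfb_0(U)\cdot\bfb_0(T)-\bfb_{-1}(U)\cdot\bfb_1(T).
\end{align*}
These nonnegative numbers add up to zero.
\end{proof}

\begin{prop}\label{serre}
Let $\X$ be a proper thick subcategory of $\modu\L$ containing $\L$.
Then $\A_\X$ is an $\Omega$-stable Serre subcategory of $\A$.
\end{prop}

\begin{proof}
We know that $\A_\X$ is $\Omega$-stable and closed under extensions.
So it suffices to prove that the composition factors in $\A$ of each nonzero $M\in\A_\X$ lie in $\A_\X$.
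Take a composition series $0=M^0\subset\cdots\subset M^l=M$ in $\A$, and put $T=M/M^{l-1}$.
We show that $T\in\A_\X$. Then $M^{l-1}\in\A_\X$, and induction on $l$ finishes the proof.

Let $U=M^i/M^{i-1}$ be the first factor in the orbit of $T$, say $U\cong\Omega^nT$.
Lemma \ref{orthogonal}, applied to the factors of $M^{i-1}$, gives $\Ext^1_\L(U,M^{i-1})=0$.
So $M^i\to U$ has a section, whose component of degree zero is a section in $\A$.
The composite
$$
\Omega^nM\twoheadrightarrow\Omega^nT\cong U\hookrightarrow M
$$
is a morphism in $\A_\X$ with image isomorphic to $U$.
By Proposition \ref{abelian}, $U$ lies in $\A_\X$, and hence so does $T\cong\Omega^{-n}U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Send $\modu\L$ to the adjoined element $\gmod\L$, and send a proper thick subcategory $\X$ containing $\L$ to $\A_\X$.
This is well defined by Proposition \ref{serre}.
By Lemma \ref{layers}(1), we have $\X\subseteq\X'$ if and only if $\A_\X\subseteq\A_{\X'}$.
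Only surjectivity remains.

Let $\C$ be an $\Omega$-stable Serre subcategory of $\A$, and let $W$ be the class of simple objects of $\A$ that are not in $\C$. Put
$$
\X=\{M\in\B\mid\sHom_\L(T,M)=0\text{ for all }T\in W\},
$$
where $\sHom_\L$ denotes morphisms in $\smod\L$.
Since $W$ is closed under $\Omega$ and $\Omega^{-1}$, the subcategory $\X$ is thick. It contains $\L$, and it is proper by Lemma \ref{largest}.

If $U$ is a simple object of $\A$ in $\C$ and $T\in W$, then $\sHom_\L(T,U)\cong\Ext^1_\L(\Omega^{-1}T,U)=0$ by Lemma \ref{orthogonal}. Hence $U\in\X$.
On the other hand, each $T\in W$ is nonzero and killed by $J^2$, so it is not projective.
Thus $\sHom_\L(T,T)\ne0$ and $T\notin\X$.
The Serre subcategories $\A_\X$ and $\C$ therefore contain the same simple objects, and so $\A_\X=\C$.
\end{proof}

\section{Commutative rings and earlier work}

We close with the main application in \cite{K} and with the sources of the arguments above.
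An Artinian commutative local ring $R$ is \textit{dominant} in the sense of Takahashi \cite{T} if every thick subcategory of $\modu R$ containing $R$ and a nonfree module contains the residue field.
The following is Kimura's answer, for rings containing a field, to the part of \cite[Question 7.1]{KT} that concerns rings with radical cube zero.

\begin{cor}[Kimura]
Let $(R,\m)$ be a commutative Gorenstein local ring containing a field, with $\m^3=0$ and embedding dimension $e\ge3$. Then $R$ is dominant.
\end{cor}

\begin{proof}
Over a coefficient field, $R$ is split and weakly symmetric, with $r=1$ and $\lambda=e$. Apply Theorem \ref{main1}.
\end{proof}

In this case the last paragraph of the proof of Proposition \ref{bounded} is not needed, since the Betti vectors are positive integers.

\begin{rem}
(1) The category $\A_\X$, its closure under kernels, and the autoequivalence $\Omega$ are due to Kimura \cite[Proposition 2.5, Lemmas 3.9 and 3.11]{K}.
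Our proofs use an explicit splitting and the graded stable category in place of graded Ext groups and graded duality.
Proposition \ref{abelian} parallels the known fact that thick subcategories of hereditary abelian categories are abelian; see \cite[Proposition 9.1]{IPT}.
Lemmas \ref{convex} and \ref{largest} follow \cite[Lemma 4.3 and Proposition 5.3]{K}, and the composite in the proof of Proposition \ref{serre} is taken from \cite[Lemma 5.10]{K}.

(2) The recurrence \eqref{recurrence} appears in \cite{E}, and for commutative rings it goes back to Lescot \cite{L}.
Proposition \ref{formula} is a variant of the Euler form computation in \cite[Lemma 5.6]{K} and of the estimate in the proof of \cite[Theorem 4.5]{K}.
Erdmann \cite[Lemma 3.1]{E} had found that the two products in it agree for $\Omega^nM$ and $M$, with $n$ large, when the self-extensions of $M$ eventually vanish.
Both authors analyze the resulting expressions through the eigenvalues of $E$.
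What is new here is to chain the inequalities \eqref{monotone} along $i+j=\text{constant}$, which bounds the Betti vectors directly.

(3) Lemma \ref{orthogonal} corresponds to \cite[Proposition 5.7]{K}, where a sum is taken over a period of the dimension vectors.
The cancellation of two terms in our proof is a numerical form of the Auslander--Reiten formula.
Finally, the existence of nonzero maps between distant syzygies for $\lambda>2$ is reminiscent of Baer's nonvanishing theorem for regular modules over wild hereditary algebras \cite{Ba}, which we do not use.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba}
D. Baer, Wild hereditary Artin algebras and linear methods, \textit{Manuscripta Math.} \textbf{55} (1986), 69--82.

\bibitem{Ben}
D. J. Benson, Resolutions over symmetric algebras with radical cube zero, \textit{J. Algebra} \textbf{320} (2008), 48--56.

\bibitem{E}
K. Erdmann, Ext-finite modules for weakly symmetric algebras with radical cube zero, arXiv:1511.01418.

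\bibitem{H}
D. Happel, \textit{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{HJ}
R. A. Horn and C. R. Johnson, \textit{Matrix analysis}, Cambridge University Press, 1985.

\bibitem{IPT}
C. Ingalls, C. Paquette and H. Thomas, Semi-stable subcategories for Euclidean quivers, arXiv:1212.1424.

\bibitem{K}
K. Kimura, Thick subcategories over weakly symmetric algebras with radical cube zero, arXiv:2609.05781.

\bibitem{KT}
T. Kobayashi and R. Takahashi, On the ubiquity of uniformly dominant local rings, arXiv:2603.10810.

\bibitem{KS}
H. Krause and G. Stevenson, A note on thick subcategories of stable derived categories, \textit{Nagoya Math. J.} \textbf{212} (2013), 87--96.

\bibitem{L}
J. Lescot, Asymptotic properties of Betti numbers of modules over certain rings, \textit{J. Pure Appl. Algebra} \textbf{38} (1985), 287--298.

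\bibitem{P}
R. S. Pierce, \textit{Associative algebras}, Grad. Texts in Math. 88, Springer, 1982.

\bibitem{T}
R. Takahashi, Dominant local rings and subcategory classification, \textit{Int. Math. Res. Not. IMRN} (2023), no. 9, 7259--7318.

\end{thebibliography}

\end{document}
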